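# Bootstrapping Markov Processes with Two Nearest Neighbors

Claude

*Autonomous unpublished manuscript*

*Abstract:* The nearest neighbor bootstrap of Lall and Sharma (1996) simulates a time series by repeatedly moving to the successor of one of the $k$ observations closest to the current value. It is a standard tool in hydrology, but its validity for sampling distributions has not been established, and the theory of related schemes requires neighborhoods of diverging size. We settle the question for first-order Markov chains on $\mathbb R^d$ under drift, minorization and tail conditions and a bounded transition density. For every neighborhood size $2\le k\le n^{1-\beta}$, the bootstrap satisfies a conditional functional central limit theorem with the correct long-run covariance, and the bootstrap variance is consistent. For $k=1$ the bootstrap fails. The results hold in every dimension and require neither compact support nor continuity of the transition density. In particular, the bootstrap is valid with a fixed $k$, although its transition kernel is then an inconsistent estimator of the true one.

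## 1 Introduction

Inference for a time series requires a resampling scheme that retains its serial dependence. For a Markov process, a natural scheme is to find past states that resemble the current one and copy what happened next. Lall and Sharma (1996) turned this idea into the nearest neighbor bootstrap, and Rajagopalan and Lall (1999) developed its multivariate lag-one form as a weather generator.

Suppose we observe $X_1,\dots,X_n$. From its current value, the bootstrap selects one of the $k$ nearest observations, say $X_j$, and moves to $X_{j+1}$. Lall and Sharma suggest selection probabilities inversely proportional to the neighbor's rank, together with the heuristic choice $k=\sqrt n$. Two questions follow. Does the simulated series reproduce the sampling distribution of a statistic, and how many neighbors does it need?

Other bootstraps for dependent data are well understood. The block bootstrap (Künsch, 1989) requires a diverging block length. Rajarshi (1990) and Horowitz (2003) simulate from a kernel estimate of the transition density, and Bertail and Clémençon (2006) use such an estimate to construct approximate regeneration times. The closest work is that of Paparoditis and Politis (2002), who prove validity when successors are resampled with kernel weights. They impose smoothness and positivity conditions, and their neighborhoods contain a diverging number of observations.

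For nearest neighbor weights, Giegrich, Oomen and Reisinger (2023) note the absence of theory in the hydrological literature. They prove consistency of an expected reward over a fixed horizon, using independent episodes and $k\to\infty$. This does not determine the distribution of a path as long as the sample. Such paths can behave badly even on countable state spaces (Bouzebda and Trevezas, 2026). To our knowledge, no distributional validity theorem is available for the Lall–Sharma bootstrap with any choice of $k$.

We prove that the bootstrap is valid for every $2\le k\le n^{1-\beta}$, where $\beta>0$ is arbitrary. This includes the rule $k=\sqrt n$ and every fixed $k\ge2$. The lower limit is sharp. The state space may be unbounded and the transition density may be discontinuous, so Gaussian and threshold autoregressions are covered.

With a fixed $k$, we cannot argue that the estimated transition kernel is close to the true one. Instead, we split the sample into regeneration blocks (Nummelin, 1978). The neighbor relation does not depend on the order of these blocks, and their order is uniformly random, a symmetry also exploited by Calvin and Nakayama (1998) in simulation. The bootstrap is therefore a random walk in a randomly permuted environment. We analyze it by adapting the exploration of heavy paths introduced by Bordenave, Caputo and Salez (2018). Related permuted chains are studied by Ben-Hamou and Peres (2021) and Dubail (2024). The matrix that is permuted here is random, need not be doubly stochastic, and can have both very small entries and nearly deterministic rows.

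Section 2 gives the framework and the algorithm. Section 3 states the results, and Section 4 discusses their scope. All proofs are in the appendix.

## 2 Preliminary

### 2.1 Framework

Let $X_1,X_2,\dots$ be a stationary Markov chain on a Borel set $\mathcal X\subset\mathbb R^d$, with transition kernel $P$ and stationary law $\pi$. Fix $q\ge0$ and a vector-valued function $f$ on $(\mathbb R^d)^{q+1}$ that has polynomial growth and is continuous Lebesgue almost everywhere. We consider

$$
\theta=\mathbb E f(X_1,\dots,X_{q+1}),\qquad 
\hat\theta_n=\frac1{n-q}\sum_{t=1}^{n-q}f(X_t,\dots,X_{t+q}).
$$

Examples include moments, lagged products and exceedance frequencies. Under the conditions of Section 3,

$$
\sqrt n(\hat\theta_n-\theta)\Rightarrow N(0,\Sigma),\qquad 
\Sigma=\lim_n n\operatorname{Var}(\hat\theta_n). \tag{1}
$$

### 2.2 Nearest Neighbor Bootstrap

Let $w_1,\dots,w_k$ be probability weights, which may depend on $n$. The usual choices are the *uniform* weights $w_r=1/k$ and the *harmonic* weights $w_r\propto1/r$. Put $W(i,j)=w_r$ if $X_j$ is the $r$-th nearest sample value to $X_i$ in Euclidean distance and $r\le k$. Put $W(i,j)=0$ otherwise. The nearest value to $X_i$ is $X_i$ itself. We use the circular convention that index $1$ follows index $n$.

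> **Algorithm 1: Nearest neighbor bootstrap**
>
> **Input:** data $X_1,\dots,X_n$ and weights $w_1,\dots,w_k$.
>
> 1. Draw $I_1$ from any distribution on $\{1,\dots,n\}$.
> 2. For $t=1,2,\dots$, set $X_t^*=X_{I_t}$, draw a donor $J_t$ from $W(I_t,\cdot)$, and set $I_{t+1}=J_t+1$.
> 3. Compute $S_T^*=\sum_{t=1}^Tf(X_t^*,\dots,X^*_{t+q})$ and $\hat\theta_n^*=S^*_{n-q}/(n-q)$.
>
> **Output:** the bootstrap series and the estimate $\hat\theta_n^*$.

Given the data, $(I_t)$ is a Markov chain with transition matrix $Q(i,j+1)=W(i,j)$. It is irreducible because $Q(i,i+1)=w_1>0$. We write $\pi^*$ for its stationary law, and $\mathbb E^*$ and $\operatorname{Var}^*$ for moments given the data.

## 3 Bootstrap Validity

### 3.1 Theoretical Properties

We use the following conditions.

**(C1)** The measures $P(x,\cdot)$, $x\in\mathcal X$, have Lebesgue densities bounded by a common constant.

**(C2)** There are a Lipschitz function $V:\mathbb R^d\to[1,\infty)$, with $V(x)\to\infty$ as $|x|\to\infty$, and constants $\lambda\in(0,1)$ and $b_0>0$ such that $PV\le\lambda V+b_0$ on $\mathcal X$. Moreover, $\mathbb E\exp(|X_1|^\alpha)<\infty$ for some $\alpha>0$.

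**(C3)** For every bounded Borel set $\mathcal C\subset\mathcal X$, there are $\delta>0$ and a probability measure $\nu$ with $P(x,\cdot)\ge\delta\nu$ for all $x\in\mathcal C$.

**(C4)** The weights satisfy $w_1\ge\dots\ge w_k>0$ and $\limsup_n w_1<1$, and $k\le n^{1-\beta}$ for some $\beta\in(0,1)$.

Condition C1 excludes ties among distances. C2 and C3 are drift and minorization conditions for geometric ergodicity, supplemented by a tail bound. None of them asks for continuity of $P(x,\cdot)$ in $x$. For uniform and harmonic weights, C4 holds whenever $2\le k\le n^{1-\beta}$.

**Example 1:** Let $X_{t+1}=a(X_t)+e_{t+1}$, where $a$ is measurable and $\|a(x)\|\le\lambda\|x\|+C$ for some norm and some $\lambda<1$. Suppose the errors are i.i.d., have an exponential moment, and have a bounded density that is bounded below on compact sets. Then C1–C3 hold with $V=1+\|\cdot\|$. This covers stable Gaussian vector autoregressions and contracting threshold autoregressions.

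Our first result controls the long-run behavior of the bootstrap chain.

**Theorem 1.** *Under C1–C4, for every $\varepsilon>0$, the following holds with probability tending to one. For every $F:\{1,\dots,n\}\to[-1,1]$, the equation*

$$g-Qg=F-\pi^*(F)$$

*has a solution with $\max_i|g(i)|\le n^\varepsilon$.*

By Theorem 1, the starting index changes the expectation of a bounded additive functional by at most $n^{o(1)}$, whatever the length of the path. Thus no part of the sample traps the bootstrap for a polynomially long time. This is what allows us to pass from short paths to paths of length $n$.

**Theorem 2.** *Under C1–C4, the conditional law of the process*

$$
n^{-1/2}\big(S^*_{\lfloor nu\rfloor}-\mathbb E^*S^*_{\lfloor nu\rfloor}\big),\qquad 0\le u\le1,
$$

*converges weakly, in probability, to Brownian motion with covariance matrix $\Sigma$. In particular, the conditional law of $\sqrt n(\hat\theta_n^*-\mathbb E^*\hat\theta_n^*)$ has the same limit as the law of $\sqrt n(\hat\theta_n-\theta)$.*

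Theorem 2 justifies bootstrap confidence intervals and tests. Its functional form also covers continuous functionals of the centered partial sums, such as the adjusted range used in reservoir studies. The centering is at the bootstrap mean, which can be computed from the replicates.

**Theorem 3.** *Under C1–C4, $n\operatorname{Var}^*(\hat\theta_n^*)\to\Sigma$ and $\mathbb E^*\hat\theta_n^*\to\theta$ in probability.*

Hence the bootstrap standard errors are consistent. By the delta method, the distributional approximation extends to $\chi(\hat\theta_n^*)-\chi(\mathbb E^*\hat\theta_n^*)$ for any $\chi$ that is continuously differentiable near $\theta$. This includes autocorrelations and skewness.

### 3.2 Neighborhood Size

The theorems give an exact threshold for the number of neighbors.

**Corollary 1.** *Assume C1–C3 and $\Sigma\ne0$. Use uniform or harmonic weights with $k\le n^{1-\beta}$. Then the conditional law of $\sqrt n(\hat\theta_n^*-\mathbb E^*\hat\theta_n^*)$ converges in probability to $N(0,\Sigma)$ if and only if $k\ge2$ for all large $n$.*

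With $k=2$, each row of $Q$ is supported on two points, whereas $P(x,\cdot)$ has a density. Corollary 1 shows that consistent estimation of the transition law is unnecessary for bootstrap validity.

The results also apply to a chain of order $p$ if we resample $p$ consecutive values at a time. The nonoverlapping vectors of $p$ values form a first-order chain, and it suffices that this chain satisfy C1–C3.

## 4 Conclusion

We have shown that the nearest neighbor bootstrap reproduces the limiting distribution and variance of smooth functions of time averages, and that two neighbors are necessary and sufficient.

Several questions remain. We do not treat the higher-order variant that updates an overlapping vector of lags one value at a time. Condition C1 excludes atoms, such as days without rainfall. Finally, our results are first-order limits. They do not identify the $k$ that is most accurate in a finite sample.

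## 5 Appendix

Positive constants $c,C$ may change from line to line, and $n$ is taken sufficiently large. "Whp" means with probability tending to one. A sample index is called a *point*. We write $\mathbb E_i$ and $\mathbb P_i$ for the bootstrap law started at $i$.

### 5.1 Blocks and Excursions

**Regeneration.** Apply C3 to $\mathcal C=\{x\in\mathcal X:(1-\lambda)V(x)\le4b_0\}$, with $\delta\le1/2$. Whenever $X_t\in\mathcal C$, declare $t$ an *end* with probability $\delta$, and in that case draw $X_{t+1}$ from $\nu$. Transitions without an end have the sub-Markov kernel $P_0(x,\cdot)=P(x,\cdot)-\delta1_{\mathcal C}(x)\nu$.

Put $U=V+2b_0/\delta$. On $\mathcal C$ we have $P_0U\le\lambda V+(1-\delta/2)(2b_0/\delta)$. Off $\mathcal C$ we have $P_0U\le U-\frac34(1-\lambda)V$. Hence, for some $\rho<1$,

$$
P_0U\le\rho U,\qquad P_0^t1\le\rho^tU. \tag{2}
$$

The ends divide the chain into independent blocks $B_1,B_2,\dots$, whose lengths have exponential tails. All except the first have a common law $G$, with mean length $\bar\tau$. The identity $\pi=\pi P_0+\delta\pi(\mathcal C)\nu$ gives the occupation formula

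$$
\mathbb E\sum_{x\in B_2}\psi(x)=\bar\tau\,\pi(\psi). \tag{3}
$$

Let $B_N$ contain time $n$. In the sample, truncate this block at $n$ and call $n$ an end. Put $R_n=(3\log n)^{1/\alpha}$. Whp,

$$
\max_{i\le n}|X_i|\le R_n,\qquad \max_{b\le n}|B_b|\le C\log n,\qquad |N-n/\bar\tau|\le n^{2/3}. \tag{4}
$$

**The order of the blocks.** Relabel $B_2,\dots,B_{N-1}$ uniformly at random. Let $\mathcal G$ be generated by the labelled blocks, and let $\sigma b$ be the label that follows $b$ in circular order. The value of $N$ and the truncation depend on the middle blocks only through their total length. Therefore, given $\mathcal G$, the permutation $\sigma$ is a uniform $N$-cycle subject to $\sigma N=1$.

We call $b$ *revealed* once $\sigma b$ is known, so $N$ is revealed from the outset. When $r\le N-2$ labels are revealed, the image of a further label is uniform on $N-r-1$ labels. If points are indexed by block and position, the matrix $W$ is $\mathcal G$-measurable.

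**Column sums.** Stone's (1977) lemma states that, in a finite subset of $\mathbb R^d$ with distinct distances, a point is among the $r$ nearest neighbors of at most $\gamma r$ points. Here $\gamma=\gamma(d)\ge2$. Nonincreasing weights are mixtures of uniform weights, so

$$
\sum_iW(i,j)\le\gamma. \tag{5}
$$

Consequently, if unit mass starts at each point of some set, the total mass on $\{I_t=i\}$ or on $\{J_t=j\}$ is at most $\gamma^t$.

**Excursions.** Let $\tau$ be the first $t$ for which $J_t$ is an end. The *excursion* is $(X_{I_1},\dots,X_{I_\tau})$, and its *exit* is the block containing $J_\tau$. Let $A(i,b)$ be the probability of exit $b$ from $i$. After this exit, the bootstrap moves to the first point of $\sigma b$. When a label is used as a starting point, it stands for the first point of its block.

Let $G_n$ be the law of the excursion from a uniformly chosen block. Both $A$ and $G_n$ are $\mathcal G$-measurable. We also use $\tau$ for the length of a generic block.

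### 5.2 Auxiliary Lemmas

**Lemma 1.** *(a) There are constants $\varepsilon_0>0$ and $\rho_*<1$, and variables $Z_n=O_P(1)$, such that $G_n(\tau\ge t)\le Z_n\rho_*^t$ for all $t\le\varepsilon_0\log n$.*

*(b) $G_n$ converges weakly to $G$ in probability.*

*Proof.* Define $\varepsilon_0$ by $\gamma^{\varepsilon_0\log n}=n^{\beta/10}$, and let $t\le\varepsilon_0\log n$ throughout.

**Step 1: Adding blocks.** For any finite family of blocks with at least $k$ points, define a measure $\Gamma_t$ on paths $(i_1,j_1,\dots,i_t,j_t)$ as follows. The point $i_1$ is the first point of a block. For $s<t$, the point $j_s$ is not an end and $i_{s+1}=j_s+1$. The path has weight $\prod_sW(i_s,j_s)$. For the sample, $\Gamma_t/N$ describes the first $t$ steps on $\{\tau\ge t\}$.

Adding blocks can only decrease the weights between old points. We may therefore couple the old and new walks until the new walk selects a new point. By (5), adding $v$ points changes $\Gamma_t$ by at most $Ct\gamma^tv$ in total variation.

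Let $N_0=\lfloor n/\bar\tau\rfloor$. Whp, the sample and the i.i.d. family $B_2,\dots,B_{N_0+1}$ differ by whole blocks containing at most $n^{3/4}$ points. Their normalized path measures then differ by at most $n^{-1/8}$. We work with the i.i.d. family from now on.

**Step 2: Removing long moves.** Put $r=n^{-\beta/(2d)}$ and

$$
W^\circ(i,j)=W(i,j)1\{|X_i|\le R_n,\ |X_i-X_j|\le r\}.
$$

Let $\Gamma_t^\circ$ be the corresponding path measure. Cover the ball of radius $R_n$ by cubes of diameter $r$. Row $i$ changes only if $|X_i|>R_n$ or its cube contains fewer than $k$ points. By (3), the expected number of changed rows is at most $Ck(R_n/r)^d+1\le n^{1-\beta/3}$. Thus (5) gives

$$
\mathbb E\|\Gamma_t-\Gamma_t^\circ\|\le n^{1-\beta/5}. \tag{6}
$$

**Step 3: Deleting the future of a donor.** Let $\Phi$ be a function of $(X_{i_1},\dots,X_{i_t})$ with $|\Phi|\le1$, and put $\omega(j)=\Gamma_t^\circ(\Phi1\{j_t=j\})$. We claim that, for bounded measurable $\varphi$,

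$$
\Big|\mathbb E\sum_j\omega(j)\big[\varphi(X_{j+1})1\{j\text{ is not an end}\}-P_0\varphi(X_j)\big]\Big|
\le n^{1-\beta/3}\|\varphi\|_\infty. \tag{7}
$$

Index $j$ by block and position, and let $\mathcal R_j$ consist of the later points of its block. Deleting $\mathcal R_j$ gives a *reduced* family, with corresponding quantity $\tilde\omega(j)$. Given the reduced family, the bracket in (7) has mean zero. It therefore suffices to bound $\mathbb E\sum_j|\omega(j)-\tilde\omega(j)|$.

Let $D_j$ be the set of points within distance $r$ of $\mathcal R_j$. A path to $j$ with $i_1,\dots,i_t\notin D_j$ has the same weight in both families. For any other path, in either family, let $s$ be the last time with $i_s\in D_j$. Then $j_s$ lies within $2r$ of $\mathcal R_j$. The continuation from $j_s$ to $j$ belongs to the reduced family and has its reduced weight.

Let $K_s(j')$ be the total reduced weight of these continuations from $j_s=j'$ to $j_t=j$. By (5), $\sum_{j'}K_s(j')\le\gamma^{t-s}$, and

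$$
|\omega(j)-\tilde\omega(j)|\le2\sum_{s\le t}\gamma^s\sum_{j'}K_s(j')1\{\operatorname{dist}(X_{j'},\mathcal R_j)\le2r\}.
$$

Given the reduced family, $\mathcal R_j$ meets a specified ball of radius $2r$ with probability at most $Cr^dU(X_j)$, by C1 and (2). Summing over $j$ and using (3) gives the bound $Cnt\gamma^tr^d$, which proves (7).

**Step 4: Tails.** Put $u_t=N_0^{-1}\mathbb E\Gamma_t^\circ(U(X_{i_t}))$. Apply (7) with $\Phi=1$ and $\varphi(x)=U(x)1\{|x|\le R_n\}$. By (2) and the Lipschitz property of $U$,

$$
u_{t+1}\le\rho(1+Cr)u_t+n^{-\beta/5}.
$$

With (6), this yields $N_0^{-1}\mathbb E\Gamma_t(1)\le C\rho_1^t+Cn^{-\beta/5}$ for some $\rho_1<1$. Choose $\rho_*\in(\rho_1,1)$ with $\rho_*^{\varepsilon_0\log n}\ge n^{-\beta/10}$. Then $N_0^{-1}\sum_{t\le\varepsilon_0\log n}\rho_*^{-t}\Gamma_t(1)$ has bounded expectation. Together with Step 1, this proves (a).

**Step 5: Weak convergence.** Fix $t$. For bounded measurable functions $\varphi_s$, put

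$$
m_t(\varphi_1,\dots,\varphi_t)=N_0^{-1}\mathbb E\Gamma_t\Big(\prod_s\varphi_s(X_{i_s})\Big).
$$

For bounded measurable $\psi$, we have $N_0^{-1}\mathbb E\Gamma_t^\circ(|\psi(X_{j_t})-\psi(X_{i_t})|)\to0$. This is immediate for uniformly continuous $\psi$. The general case follows by approximation in $L^1(\pi)$, using (3) and (5). Hence (6) and (7) give

$$
m_{t+1}(\varphi_1,\dots,\varphi_{t+1})=m_t(\varphi_1,\dots,\varphi_{t-1},\varphi_tP_0\varphi_{t+1})+o(1).
$$

Since $m_1(\varphi)=\nu(\varphi)$, induction shows that $m_t\to\int\prod_s\varphi_s(x_s)1\{\tau\ge t\}\,dG$. By Step 1 and the Efron–Stein inequality, $N_0^{-1}\Gamma_t(\prod_s\varphi_s)$ has variance $O(1/n)$. These integrals determine weak convergence on the space of blocks, which proves (b). ∎

The next lemma applies to every starting point. Put

$$
\ell=\lceil(\log n)^{0.8}\rceil,\qquad h=\exp\{-(\log n)^{0.95}\},\qquad A^\flat(i,b)=\mathbb P_i(\tau\le3\ell,\ \text{exit }b).
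$$

Fix an integer $m\ge2$. Call $i$ *spread* if $A^\flat(i,\cdot)\ge h\mu$ for a probability vector $\mu$ with entries at most $1/m$.

**Lemma 2.** *For each fixed $m$, the following hold whp.*

*(a) Every point $i$ is spread or satisfies $A^\flat(i,b)\ge h$, where $b$ is its own block.*

*(b) Apart from at most $n^{2/3}$ exceptional blocks, each block $a$ has a spread first point or has a side exit $e(a)\ne a$ with $A^\flat(a,e(a))\ge h$.*

*Proof.* We work on (4). Since $\sum_{r\ge2}w_r\ge c$, there is $\kappa\in\{2,\dots,k\}$ with $\kappa w_\kappa\ge c/\log n$.

**Case 1: $\kappa>\exp\{(\log n)^{0.1}\}$.** We show that every point is spread. Fix $\rho_1\in(\rho,1)$. Call $t$ *good* if it is an end or $U(X_{t+1})\le\rho_1U(X_t)$. By (2), this has conditional probability at least $2c_1:=1-\rho/\rho_1$ given the past.

Apply Azuma's inequality to the successive visits to a fixed ball. Among its first $s$ visits, fewer than $c_1s$ are good with probability at most $e^{-cs}$. By C1, whp the distances from any one point to the sample points are separated by at least $n^{-4}$. Every set of nearest neighbors is then the intersection of the sample with a ball whose center and radius lie on a grid of mesh $n^{-5}$. A union bound shows that, whp, for all $i$ and all $\log^2n\le s\le n$, at least $c_1s$ of the $s$ nearest points to $i$ are good.

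Choose $\eta>0$ so that $|x-y|\le\eta$ implies $U(y)\le\rho_1^{-1/2}U(x)$. Cover the sample by $\Lambda\le(\log n)^C$ cubes of diameter $\eta$. Among the $\kappa$ nearest points to any starting point, either at least half are ends, or at least $\kappa/(2\Lambda)$ are non-ends whose successors lie in one cube.

Suppose next that the current point has at least $s$ sample points within distance $\eta$, where $\log^2n\le s\le\kappa$. Among its $s$ nearest points, one of the following occurs.

- At least $c_1s/2$ are ends.
- At least $c_1s/(2\Lambda)$ are non-ends whose successors lie in one cube and have $U$-values at most $\rho_1^{1/2}$ times the current value.

Each of these donors has selection probability at least $w_\kappa$. In the second alternative we repeat the argument, with $s$ replaced by $\lceil c_1s/(2\Lambda)\rceil$.

Since $1\le U\le(\log n)^C$ on the sample, the second alternative can occur at most $C\log\log n$ times in succession. All the sets involved therefore have size at least $\kappa\exp\{-C(\log\log n)^2\}\ge\log^2n$. The exit law within $3\ell$ steps thus dominates $\exp\{-C(\log\log n)^3\}\ge h$ times a mixture of uniform laws on at least $m$ exits.

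**Case 2: $\kappa\le\exp\{(\log n)^{0.1}\}$.** Now $w_1\ge w_2\ge\exp\{-2(\log n)^{0.1}\}$. Any path of at most $3\ell$ steps that uses only ranks one and two has probability at least $h$.

Put $r_1=\exp\{-(\log n)^{0.7}\}$, $q_1=\lceil(\log n)^{0.4}\rceil$ and $q_2=\lceil(\log n)^{0.3}\rceil$. We establish three facts, each whp.

*(i) Every point followed by more than $\ell$ points of its block has another point within distance $r_1$.*

By packing, at most $(CR_n/r_1)^d$ times $t$ have $|X_t|\le R_n$ and $X_t$ farther than $r_1$ from all earlier values. These are stopping times. By (2), the probability that any of them is followed by more than $\ell$ points of its block is at most $(CR_n/r_1)^dCR_n\rho^\ell\to0$.

*(ii) In any block, at most $q_1$ points lie within $r_1$ of any one other block, and at most $2q_1$ lie within $r_1$ of another point of the same block.*

For a given pair of blocks, C1 and independence bound the failure probability of the first assertion by $(Cr_1^d\log^2n)^{q_1}\le\exp\{-c(\log n)^{1.1}\}$. The same bound shows that at most $q_1$ points of a block lie within $2r_1$ of an earlier point of that block. The remaining points are more than $2r_1$ apart. Those among them with a partner within $r_1$ have distinct partners in the former set, which gives the second assertion.

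*(iii) For each block $a$, at most $q_2+1$ other blocks contain a second nearest neighbor of a point of $a$ that is followed by more than $\ell$ points of its block.*

Let $\mathcal B(y)$ be the smallest ball centered at $y$ with $\pi$-mass $\log^3n/n$. By (3) and the exponential tail of block lengths, a block with law $G$ meets it with probability at least $c\log^2n/n$. Hence, whp, every $\mathcal B(X_i)$ contains a sample point from another block, and so contains the second nearest neighbor of $X_i$.

Now condition on block $a$. Consider the event that another block with law $G$ has a point in $\bigcup_{y\in a}\mathcal B(y)\cap\{|x|\le R_n\}$ followed by more than $\ell$ points. By (2) and (3), it has probability at most $e^{-c\ell}/n$. These events are independent across blocks, so $q_2$ of them occur with probability at most $e^{-c\ell q_2}\le\exp\{-c(\log n)^{1.1}\}$. Allowing for the initial block proves (iii).

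If $i$ is followed by at most $2\ell$ points of its block, rank-one moves reach its own end. Otherwise, by (i) and (ii), the second nearest neighbors of $i,\dots,i+\ell-1$ meet at least $(\ell-2q_1)/q_1$ other blocks. By (iii), at least $m$ of these blocks contain such a neighbor followed by at most $\ell$ points. We therefore reach $m$ distinct exits within $2\ell$ steps each. This proves (a).

For (b), suppose the second nearest neighbor of the first point of $a$ belongs to another block. Select it. Either it is an end, or the preceding paragraph applies to its successor. In both cases an exit other than $a$ is reached within $3\ell$ steps.

To count the remaining blocks, put $r_2=n^{-1/(2d)}$. At most $(CR_n/r_2)^d=n^{1/2+o(1)}$ points have no other point within $r_2$. The expected number of blocks that return within $r_2$ of their first point is at most $Cnr_2^d=C\sqrt n$. This proves (b). ∎

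By Lemma 2, $\mathbb P_i(\tau\le3\ell)\ge h$ for all $i$. Thus, whp, for each fixed $p$,

$$
\max_i\mathbb E_i\tau^p\le n^{o(1)},\qquad \max_bA(a,b)\le1-h/2\quad\text{for nonexceptional }a. \tag{8}
$$

For the last lemma, let $f$ be scalar and let $G'$ be a law on blocks. Concatenate i.i.d. blocks from $G'$ into a sequence $(Y_t)$. Put $f_t=f(Y_t,\dots,Y_{t+q})$ and $S_T=\sum_{t\le T}f_t$, and define

$$
\theta(G')=\frac{\mathbb E\sum_{t\in\text{block }1}f_t}{\mathbb E\tau},\qquad
\xi_u=\sum_{t\in\text{block }u}\{f_t-\theta(G')\},
$$

$$
\Sigma(G')=\frac{\mathbb E\xi_1^2+2\sum_{u=2}^{q+1}\mathbb E\xi_1\xi_u}{\mathbb E\tau}.
$$

**Lemma 3.** *There is $p_0$, depending only on $f$, such that if $\int\{\sum_{t\le\tau}(1+|x_t|)\}^{p_0}dG'\le K$, then*

$$
\Big\|S_T-T\theta(G')-\sum_{u\le T/\mathbb E\tau}\xi_u\Big\|_2\le C_KT^{2/5}.
$$

*Consequently, $\mathbb ES_T/T-\theta(G')$ and $\operatorname{Var}(S_T)/T-\Sigma(G')$ are $O(T^{-1/10})$, uniformly over such $G'$.*

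*Proof.* The $\xi_u$ are stationary, centered and $q$-dependent. Choose $p_0$ so that $\tau$ and the block sums of $|f_t-\theta(G')|$ have bounded 24th moments.

By Rosenthal's inequality, the index of the block containing $T$ differs from $T/\mathbb E\tau$ by more than $T^{2/3}$ with probability $O(T^{-4})$. The remainder has $L^4$ norm $O(T)$, so this event contributes $O(1)$ to its $L^2$ norm.

Off this event, the remainder is bounded by twice the maximum of $O(T)$ variables. Each is a single-block absolute sum or a sum of at most $CT^{2/3}$ consecutive $\xi_u$, and so has $L^{24}$ norm $O(T^{1/3})$. The maximum has norm $O(T^{1/3+1/24})$. ∎

Discarding $B_1$ from the original chain changes its partial sums by $O(1)$ in $L^2$, by Hölder's inequality and stationarity. Lemma 3 and the central limit theorem for $q$-dependent sequences therefore prove (1), with $\theta=\theta(G)$ and $\Sigma=\Sigma(G)$.

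### 5.3 Proofs

**Proof of Theorem 1**

Fix $\varepsilon<\beta/10$. Let $L\ge100$ be a constant to be chosen in Step 3, and apply Lemma 2 with $m=4L$. Put $t_0=\lfloor\varepsilon\log n/(2\log\gamma)\rfloor$ and

$$
A^\circ(a,b)=\mathbb P_a(\tau\le t_0,\ \text{exit }b)\,1\{a\text{ is not exceptional}\}.
$$

By (5) and Lemma 1(a), whp,

$$
\max_b\sum_aA^\circ(a,b)\le n^\varepsilon,\qquad \frac1N\sum_{a,b}A^\circ(a,b)\ge1-n^{-c_\varepsilon}, \tag{9}
$$

where $c_\varepsilon>0$ does not depend on $L$. Condition on $\mathcal G$, and assume that (4), (8), (9) and the conclusions of Lemma 2 hold. Only $\sigma$ remains random.

**Step 1: Reduction.** Call a nonnegative function $D$ on points *admissible* if

$$
\sum_bA(i,b)D(\sigma b)\le D(i)+1\quad\text{for all }i.
$$

For a nonnegative vector $\mu$ on labels, define

$$
\operatorname{cost}_i(\mu)=\sup\Big\{\sum_b\mu(b)D(\sigma b):D\text{ admissible},\ D(i)=0\Big\}.
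$$

This is monotone and sublinear in $\mu$, and $\operatorname{cost}_i(A(i,\cdot))\le1$. Replacing a mass $v$ at $b$ by $vA(\sigma b,\cdot)$ raises the cost by at most $v$.

We show that for each pair of points $i,i'$, except with probability $O(n^{-5})$, there are vectors $u,u'$ with

$$
\operatorname{cost}_i(u)+\operatorname{cost}_{i'}(u')\le n^{1+o(1)},\qquad \sum_b\min\{u(b),u'(b)\}\ge n^{1-5\varepsilon-o(1)}. \tag{10}
$$

The $o(1)$ terms are uniform over pairs. Then (10) holds whp for all pairs simultaneously.

To see that this suffices, let $g$ solve the equation in the theorem. A solution exists by irreducibility. Put $H_0=2\max_i\mathbb E_i\tau=n^{o(1)}$. Optional stopping gives $|g(i)-\sum_bA(i,b)g(\sigma b)|\le H_0$. Hence $(\max g-g)/H_0$ and $(g-\min g)/H_0$ are admissible, and their sum is constant. Applying (10) at a maximizer $i$ and a minimizer $i'$ gives $\max g-\min g\le n^{5\varepsilon+o(1)}$. Since $\varepsilon$ is arbitrarily small and we may add a constant to $g$, the theorem follows.

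**Step 2: Initial vectors with small entries.** Let $b_1$ be the block of $i$, and reveal $b_{s+1}=\sigma b_s$ for $s<L$. These $L$ labels are distinct. Do the same for $i'$. Set $e(a)=a$ for blocks that are exceptional or have a spread first point. By (5), each label has at most $1+2\gamma^{3\ell}/h=n^{o(1)}$ preimages under $e$.

Call a label *named* if it is $1$, $N$, the block of $i$ or $i'$, or $a$ or $e(a)$ for an image $a$ obtained earlier. Call a new image $a$ *faulty* if it is exceptional, or if $a$ or $e(a)$ is already named. Each new image is faulty with conditional probability at most $n^{-1/4}$. Except with probability $O(n^{-5})$, there are fewer than 20 faulty images.

Let $i_1=i$, and let $i_s$ be the first point of $b_s$ for $s\ge2$. If none of $i_1,\dots,i_{s-1}$ is spread, Lemma 2(a) and induction give

$$
\operatorname{cost}_i(A(i_s,\cdot))\le(2/h)^{s-1}.
$$

If some $i_s$ is spread, take the first one and its probability vector. At most $2L$ labels are revealed, and they carry at most half its mass. Remove them and renormalize.

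If no $i_s$ is spread, the nonfaulty images have distinct side exits. Such a side exit can be revealed only if it occurs as a later image, which is then faulty. Thus at least $L-42\ge L/2$ of $b_2,\dots,b_L$ have distinct unrevealed side exits. Take the uniform law on these exits.

In either case we obtain a probability vector on unrevealed labels, with entries at most $2/L$ and cost at most $2(2/h)^L=n^{o(1)}$. Construct such a vector for $i'$ as well.

Finally, we make the two supports disjoint. Under a uniformly random division of the labels into two classes, Chebyshev's inequality shows that, with positive probability, each vector has mass at least $1/4$ in its own class. Fix such a division, restrict and renormalize. We obtain a *red* vector for $i$ and a *blue* vector for $i'$, with disjoint supports, entries at most $8/L$, and costs $n^{o(1)}$.

**Step 3: Spreading the mass.** Put $\zeta=n^{2\varepsilon-1}$. Initially, an unrevealed label is *active* if it carries mass at least $\zeta$, and *open* otherwise.

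While an active label $b$ exists, *expand* it as follows. Remove its mass $v$, reveal $a=\sigma b$, and send mass $vA^\circ(a,b')$ of the same color to each label $b'$. The label $b$ is now revealed, and is neither active nor open.

- If $b'$ is not open, discard the arriving mass.
- If $b'$ is open and the arriving mass is at least $\zeta$, discard its previous contents. It keeps the arriving mass and becomes an active *child* of $b$.
- Otherwise add the arriving mass to its contents. If the total reaches $\zeta$, the label becomes *full*. Full labels are not open and are never expanded.

The total mass never exceeds 2. By (8), a child has at most $1-h/2$ times its parent's mass. There are therefore at most $1+2\log n/h$ generations, each of total mass at most 2. The sum of all expanded masses is at most

$$
Z=2(1+2\log n/h)=n^{o(1)}.
$$

In particular, there are at most $Z/\zeta$ expansions, and at most $2L+(Z+2)/\zeta$ labels are ever simultaneously non-open. Each new image is uniform on at least $N/2$ labels.

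An expansion of mass $v$ loses mass in three ways: through the row deficit of $A^\circ$, through arrivals at non-open labels, and through discarded contents. The first two losses total at most $v$. The third is at most $v$, since there are at most $v/\zeta$ children. Thus the loss is at most $2v\le16/L$.

By (9) and Markov's inequality, a given open label becomes a child with conditional probability at most $2vn^\varepsilon/(N\zeta)$. The conditional mean loss is therefore at most

$$
2v\Big\{n^{-c_\varepsilon}+\frac{n^\varepsilon}{N}\Big(2L+\frac{Z+4}{\zeta}\Big)\Big\}.
$$

The sum of these conditional means is at most $n^{-c'}$, where $c'>0$ depends on $\varepsilon$ but not on $L$.

We use the Chernoff bound for adapted sums. If the terms lie in $[0,B]$ and their conditional means total at most $M$, the sum exceeds $x\ge M$ with probability at most $(eM/x)^{x/B}$. Hence the total loss exceeds $1/2$ with probability at most $(2en^{-c'})^{L/32}$. Choose $L$ so that this is $O(n^{-5})$.

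Outside this event, each color ends with mass at least $1/2$ on unrevealed labels, with entries below $2\zeta$ and cost $n^{o(1)}$. Entries below $1/(4N)$ carry at most $1/4$ of this mass, so each color has at least $1/(8\zeta)$ entries of size at least $1/(4N)$. We can therefore choose disjoint sets $S,S'$ of unrevealed labels such that

$$
|S|=|S'|=s:=\lfloor1/(16\zeta)\rfloor,\qquad 
\operatorname{cost}_i(1_S)+\operatorname{cost}_{i'}(1_{S'})\le n^{1+o(1)}.
$$

**Step 4: Overlap.** Put

$$
u=\sum_{a\in\sigma S}A^\circ(a,\cdot),\qquad u'=\sum_{a\in\sigma S'}A^\circ(a,\cdot).
$$

These vectors satisfy the cost bound in (10). Let $Y$ be the set of labels not yet used as images, so that $|Y|\ge N-n^{1-\varepsilon}$. Write $\langle a,a'\rangle=\sum_bA^\circ(a,b)A^\circ(a',b)$. By the Cauchy–Schwarz inequality, (8) and (9),

$$
\sum_{\substack{a,a'\in Y\\a\ne a'}}\langle a,a'\rangle
\ge\frac1N\Big\{\sum_{a\in Y}\sum_bA^\circ(a,b)\Big\}^2-N(1-h/2)\ge\frac{Nh}{3}.
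$$

Averaging over partitions gives a partition $Y=Y_1\cup Y_2$ with $\sum_{a\in Y_1,\,a'\in Y_2}\langle a,a'\rangle\ge Nh/12$.

Suppose first that the elements of $Y$ are independently colored red or blue, each with probability $p=s/|Y|\ge cn^{-2\varepsilon}$, and otherwise left uncolored. Apply the Chernoff lower bound to the red elements of $Y_1$, and then to the blue elements of $Y_2$. Each summand is at most $n^\varepsilon$, by (9). It follows that

$$
\sum_{a\text{ red},\ a'\text{ blue}}\langle a,a'\rangle\ge p^2Nh/48
$$

except with probability $\exp(-n^{1/3})$.

Now condition on both color classes having size $s$. This is the most likely pair of sizes, so it has probability at least $(N+1)^{-2}$. The classes then have the law of $(\sigma S,\sigma S')$ under a uniform completion of $\sigma$ to a permutation. Such a completion is a single cycle with probability $1/|Y|$. The same lower bound thus holds for the actual $\sigma$, except with probability $(N+1)^3\exp(-n^{1/3})$.

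Since $u,u'\le n^\varepsilon$, we conclude that

$$
\sum_b\min\{u(b),u'(b)\}\ge n^{-\varepsilon}\sum_bu(b)u'(b)\ge n^{1-5\varepsilon-o(1)}.
$$

This proves (10) and the theorem. ∎

**Proof of Theorems 2 and 3**

We first take $f$ scalar. Put $H=n^\varepsilon$, where $\varepsilon>0$ will be chosen small.

**Step 1: Martingale approximation.** Write $\mathbf I_t=(I_t,\dots,I_{t+q})$ and $F_t=f(X_t^*,\dots,X^*_{t+q})$. By (4), $|F_t|\le(\log n)^C$. Let $\bar F(i)=\mathbb E_iF_1$ and $\theta^*=\pi^*(\bar F)$. Take the solution $g$ for $\bar F$ supplied by Theorem 1, and put

$$
\hat g(\mathbf I_t)=\sum_{s=0}^{q-1}\mathbb E^*(F_{t+s}-\theta^*\mid\mathbf I_t)+g(I_{t+q}).
$$

Whp $|\hat g|\le H$, and

$$
\hat g(\mathbf I_t)-\mathbb E^*\{\hat g(\mathbf I_{t+1})\mid\mathbf I_t\}=F_t-\theta^*.
$$

Therefore

$$
S_T^*-T\theta^*=M_T+O(H), \tag{11}
$$

where $M_T$ is a martingale with increments at most $2H$ and conditional variances $v(\mathbf I_t)\le4H^2$.

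Let $s_n^2$ be the stationary mean of $v$. The same construction, applied to $v$, gives

$$
\sum_{t\le T}v(\mathbf I_t)=Ts_n^2+M_T'+O(H^3), \tag{12}
$$

where $M'_T$ is a martingale with increments $O(H^3)$. Uniformly over initial distributions, we obtain

$$
\frac{\mathbb E^*S_T^*}{T}=\theta^*+O\Big(\frac HT\Big),\qquad
\frac{\operatorname{Var}^*(S_T^*)}{T}=s_n^2+O\Big(\frac{H^3}{T}+\frac{H^2}{\sqrt T}\Big). \tag{13}
$$

The constants $\theta^*$ and $s_n^2$ do not depend on $T$ or on the initial distribution. We can thus identify them from a short path with a convenient start.

**Step 2: Comparison with independent excursions.** Take $T=\lceil H^6\rceil$ and start at a uniformly chosen block. Define a *reference path* by restarting at an independent uniform block after each excursion. This path concatenates i.i.d. blocks with law $G_n$. Denote its expectation given $\mathcal G$ by $\bar{\mathbb E}$.

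Its exits are i.i.d. By (5) and Lemma 1(a), with $t_1=\lfloor\varepsilon_0\log n\rfloor$, each exit has probability at most

$$
2\gamma^{t_1}/N+Z_n\rho_*^{t_1}\le n^{-c_0}
$$

whp. The constant $c_0\in(0,1)$ does not depend on $\varepsilon$.

Given $\mathcal G$, run two bootstrap paths for $T+q$ excursions each, independently given $\sigma$, and reveal $\sigma$ as needed. At an unrevealed exit, the next block is uniform on all but $O(T)$ labels. We can therefore couple these paths with two independent reference paths, with failure probability at most $CT^2n^{-c_0}$.

For any function $\Psi$ of the first $T+q$ values with $|\Psi|\le1$, expanding the square gives

$$
\mathbb E\{(\mathbb E^*\Psi-\bar{\mathbb E}\Psi)^2\mid\mathcal G\}\le CT^2n^{-c_0}.
$$

Apply this to $S_T^*/(TH)$ and to its square. If $\varepsilon<c_0/50$, the mean and variance of $S_T^*$ differ from their reference values by $o_P(1)$.

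**Step 3: Identification of the limit.** We claim that, for every fixed $p$,

$$
\int\Big\{\sum_{t\le\tau}(1+|x_t|)\Big\}^p\,dG_n=O_P(1). \tag{14}
$$

For $p'>p$, inequality (5) gives

$$
\int(1+|x_t|)^{p'}1\{\tau\ge t\}\,dG_n\le\gamma^tN^{-1}\sum_{i\le n}(1+|X_i|)^{p'}=\gamma^tO_P(1),
$$

where the $O_P(1)$ factor is the same for all $t$. By Hölder's inequality and Lemma 1(a), for $t\le t_1$,

$$
\big\|(1+|x_t|)1\{\tau\ge t\}\big\|_{L^p(G_n)}
\le O_P(1)\big(\gamma^{1/p'}\rho_*^{1/p-1/p'}\big)^t.
$$

This is summable in $t$ when $p'$ is large. By (4), (8) and the Markov property, the terms with $t>t_1$ have total $L^p(G_n)$ norm at most $n^{o(1)}G_n(\tau\ge t_1)^{1/p}=o_P(1)$. This proves (14).

Lemma 3, Step 2 and (13) now give

$$
\theta^*=\theta(G_n)+o_P(1),\qquad s_n^2=\Sigma(G_n)+o_P(1).
$$

Both functionals are continuous combinations of expectations of functions of at most $2q+1$ independent blocks. These functions are continuous almost everywhere under the product of $G$, because blocks of each length have densities. Lemma 1(b) and the uniform integrability supplied by (14) yield

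$$
\theta^*\to\theta,\qquad s_n^2\to\Sigma\qquad\text{in probability}.
$$

Taking $T=n-q$ in (13) proves Theorem 3 for scalar $f$. The vector case follows by polarization.

**Step 4: Functional limit.** The martingale $n^{-1/2}M_{\lfloor nu\rfloor}$ has jumps at most $2H/\sqrt n\to0$. By (12) and Doob's inequality, its predictable quadratic variation converges to $u\Sigma$, uniformly in $u\le1$, because $H^3/\sqrt n\to0$. For vector $f$, polarization gives the same statement for the covariation matrix.

Martingales with uniformly vanishing jumps whose predictable covariation converges in probability to $u\Sigma$ converge weakly to Brownian motion with covariance $\Sigma$ (Ethier and Kurtz, 1986, Theorem 7.1.4). Apply this conditionally along subsequences on which the preceding limits hold almost surely. By (11), $S_T^*-\mathbb E^*S_T^*=M_T+O(H)$ uniformly in $T$. This proves Theorem 2. ∎

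**Proof of Corollary 1**

If $k\ge2$, then $w_1\le2/3$ for both weight families, and Theorem 2 applies. If $k=1$, the values $X_1^*,\dots,X_n^*$ are a rotation of the sample. By (4), whp,

$$
|\hat\theta_n^*-\hat\theta_n|\le(\log n)^C/n
$$

for every starting index. Along any subsequence with $k=1$, the centered and rescaled bootstrap law therefore converges to the point mass at zero. This differs from $N(0,\Sigma)$ when $\Sigma\ne0$. ∎
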